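\documentclass{amsproc}
\usepackage{amssymb}
\newcommand{\pf}{\medskip\noindent{\bf Proof:\ \ }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\B}{\mathcal B}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title[The classifying space of a bound quiver]{A short proof of Bustamante's theorem on the classifying space of a bound quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bustamante proved that a bound quiver $(Q,I)$ and its classifying space $\B(Q,I)$ have the same fundamental group. We derive this from the convexity of a simplex, without maximal trees or a comparison of group presentations. The proof allows oriented cycles and treats the total classifying space at the same time. We also give direct proofs of his results on Galois coverings and on simplicial and Hochschild cohomology.
\end{abstract}

\maketitle

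\section*{Introduction}

Let $A=kQ/I$ be a finite dimensional algebra given by a connected bound quiver. The {\bf fundamental group} $\pi_1(Q,I)$, defined combinatorially in \cite{MP83}, governs the coverings of $(Q,I)$. It was identified with the fundamental group of a simplicial complex by Reynaud \cite{R03} for incidence algebras, and by Bustamante \cite{Bus02} for schurian triangular algebras. Cibils, Redondo and Solotar \cite{CRS11} later proved an analogue for schurian categories. For a general bound quiver, the appropriate space is the {\bf classifying space} $\B(Q,I)$ of \cite{Bus04}, which has a variant $\B^\sharp(Q,I)$. Our purpose is to simplify the proof of the main theorem of that paper.

\subsection*{Theorem \ref{pi1}}{\em For every connected bound quiver, $\pi_1(Q,I)$ is isomorphic to the fundamental group of $\B(Q,I)$, and to that of $\B^\sharp(Q,I)$.}

\medskip
The proof in \cite[3.2, 3.3]{Bus04} fixes a maximal tree and presents $\pi_1(\B(Q,I))$ with all the $1$-cells as generators. It then introduces a second presented group, generated by the arrows, and constructs homomorphisms in both directions. These must be checked to be well defined and mutually inverse, which is left to the reader. Finally, the second group is identified with $\pi_1(Q,I)$.

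We work with a single map, which reads a walk in $Q$ as a path in the space. The arrows of a non-zero path span a simplex, and inside that simplex the path can be straightened to one edge. This shows both that the map is well defined and that it is onto. It is injective because each edge carries a homotopy class of paths, so that the class of a walk can be read back from its image.

The correspondence between paths and edges is Bustamante's, and he uses the simplex spanned by a path when $I$ is monomial \cite[3.1]{Bus04}. Straightening inside a simplex is familiar from nerves of categories \cite{Se68}. Labelling edges is the usual cocycle argument, which appears in terms of gradings in \cite[Section 3]{CRS11}. Our contribution is the shorter route: with these two devices, the trees, the intermediate group and the verifications attached to them are not needed. The only result we quote is the textbook description of loops in a cell complex, on which \cite{Bus04} also relies.

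Sections 1 and 2 contain the definitions, and Section 3 the proof. Sections 4, 5 and 6 are independent of Section 3. They reprove the other three results announced in \cite{Bus04}, on Galois coverings, simplicial (co)homology and Hochschild cohomology, the last of which extends a theorem of Gerstenhaber and Schack \cite{GS83}. There we keep the maps of \cite{Bus04, MdlP99} and only shorten the arguments.

\section{Preliminaries}

\subsection{Notation and terminology}
Throughout, $k$ is a field, $Q$ is a finite connected quiver with vertex set $Q_0$, and $I$ is an admissible ideal of $kQ$. We put $A=kQ/I$ and compose paths from left to right. The stationary path at $x$ is $e_x$. A path is {\bf non-zero} if it is not in $I$. Arrows are non-zero, and so are the subpaths of a non-zero path.

A {\bf minimal relation} is an element $\sum_{i=1}^m\lambda_iw_i$ of $I$, with $m\geq2$, distinct parallel paths $w_i$ and non-zero scalars $\lambda_i$, no proper non-empty subsum of which lies in $I$. In particular, {\em every path occurring in a minimal relation is non-zero}.

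\subsection{The fundamental group}
A walk is a composable word in the arrows and their formal inverses. {\bf Homotopy}, written $\sim$, is the equivalence relation on walks, compatible with concatenation, generated by:
\begin{enumerate}
\item $\alpha\alpha^{-1}\sim e_x$ and $\alpha^{-1}\alpha\sim e_y$, for each arrow $\alpha\colon x\to y$;
\item $v\sim v'$, for paths $v,v'$ occurring in one minimal relation.
\end{enumerate}
The classes $\wt w$ of walks form a groupoid. The group $\pi_1(Q,I)$ consists of the classes of closed walks at a fixed vertex $x_0$.

{\bf Natural homotopy}, written $\sim_\circ$, is the equivalence relation on paths, compatible with composition, generated by (2) alone. Thus $u\sim_\circ v$ implies $u\sim v$.

\section{The classifying space $\B(Q,I)$}

\subsection{Definition}\label{def}
We recall the construction of \cite[2.2]{Bus04}. Write $[w]$ for the natural homotopy class of a path $w$. The space $\B=\B(Q,I)$ is the $\Delta$-complex with vertex set $Q_0$ whose $n$-simplices, for $n\geq1$, are the tuples
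$$([w_1],\ldots,[w_n])$$
having non-stationary representatives $w_i$ such that $w_1\cdots w_n$ is a non-zero path. The edge $[w]$ runs from the source of $w$ to its target. For $n\geq2$, the faces $\partial_0$ and $\partial_n$ omit the first and the last entry, and for $0<i<n$ the face $\partial_i$ replaces $[w_i],[w_{i+1}]$ by $[w_iw_{i+1}]$. Faces are glued by the affine maps preserving the order of the vertices.

Hence the edge from vertex $i$ to vertex $j>i$ of the simplex above is $[w_{i+1}\cdots w_j]$. In particular, the boundary of a triangle $([u],[v])$ is the edge walk $[u]\,[v]\,[uv]^{-1}$.

The {\bf total classifying space} $\B^\sharp(Q,I)$ is obtained by letting $[w]$ denote the class of the path $w$ under $\sim$ instead. Both spaces are connected, because $Q$ is.

\subsection*{Example}
Let $Q$ have one vertex and two loops $\alpha,\beta$, and let $I=\langle\alpha^2,\beta^2,\alpha\beta-\beta\alpha\rangle$. The edges are $[\alpha]$, $[\beta]$ and $[\alpha\beta]=[\beta\alpha]$, and the triangles are $([\alpha],[\beta])$ and $([\beta],[\alpha])$. So $\B$ is a torus, in agreement with $\pi_1(Q,I)\simeq\mathbb Z^2$.

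\section{Homotopy}

\subsection{Edge walks}\label{edge}
We use two standard facts about a connected $\Delta$-complex $X$ with base vertex $x_0$ \cite[Proposition 1.26 and Section 1.A]{H02}. Homotopies of paths in $X$ fix the end points.
\begin{enumerate}
\item[(a)] Every loop at $x_0$ is homotopic to an edge walk.
\item[(b)] A null-homotopic edge walk at $x_0$ can be turned into the empty walk by inserting and deleting pairs $cc^{-1}$ or $c^{-1}c$, with $c$ an edge, and boundaries of triangles or their inverses.
\end{enumerate}

\subsection{Theorem}\label{pi1}
{\em Let $X$ be $\B(Q,I)$ or $\B^\sharp(Q,I)$. For a walk $w$ in $Q$, let $|w|$ be the edge walk in $X$ obtained by replacing each arrow $\alpha$ by the edge $[\alpha]$. Then $w\mapsto|w|$ induces an isomorphism $\theta\colon\pi_1(Q,I)\to\pi_1(X,x_0)$.}

\pf Let $w=\alpha_1\cdots\alpha_r$ be a non-zero path, with $r\geq1$. Then $([\alpha_1],\ldots,[\alpha_r])$ is a simplex of $X$. As the standard simplex is convex, the broken line through its vertices $0,1,\ldots,r$ is homotopic to the segment from $0$ to $r$. Taking images in $X$, we get
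\begin{equation}\tag{$*$}
|w|\ \text{ is homotopic to the edge }\ [w].
\end{equation}

Two paths $v,v'$ in a minimal relation are non-zero and satisfy $[v]=[v']$, so $|v|$ and $|v'|$ are homotopic by $(*)$. Since $|\alpha\alpha^{-1}|$ and $|\alpha^{-1}\alpha|$ are null-homotopic, $\theta$ is a well-defined homomorphism. It is onto by (a) and $(*)$, because every edge is $[w]$ for some non-zero path $w$.

Label the edge $[w]$ by $\wt w$. This is unambiguous, since $[w]=[w']$ implies $w\sim w'$. Label an edge walk by the product of the labels of its edges, inverting those traversed backwards. The boundary $[u][v][uv]^{-1}$ of a triangle has trivial label, and so do $cc^{-1}$ and $c^{-1}c$. By (b), every null-homotopic edge walk at $x_0$ has trivial label. But for any walk $w$, the label of $|w|$ is $\wt w$. Hence $\theta$ is injective. \cqfd

\subsection*{Remark}
In \cite{Bus04} the theorem is announced for all bound quivers, and stated in 3.3 for quivers without oriented cycles. The proof above needs no such hypothesis, nor does it use the finiteness of $Q$.

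\section{Coverings}

Let $(\wh Q,\wh I)$ be a connected, possibly infinite, bound quiver, and let $G$ be a group of automorphisms of it. A quiver morphism $p\colon\wh Q\to Q$ with $p(\wh I)\subseteq I$ is a {\bf Galois covering} with group $G$ if:
\begin{enumerate}
\item for each vertex $\hat x$, it maps the arrows leaving (respectively, entering) $\hat x$ bijectively to those leaving (respectively, entering) $p(\hat x)$;
\item each zero path or minimal relation starting at $p(\hat x)$ is the image of an element of $e_{\hat x}\wh Ie_{\hat y}$, for some vertex $\hat y$;
\item $pg=p$ for all $g\in G$, and the fibre over each vertex of $Q$ is a free $G$-orbit.
\end{enumerate}
We write $\wh\B=\B(\wh Q,\wh I)$.

\subsection{Theorem}
{\em A Galois covering $p$ with group $G$ induces a regular covering $\B p\colon\wh\B\to\B$ whose group of covering automorphisms is $G$.}

\pf Let $x=p(\hat x)$. By (1), $p$ is a bijection from the paths starting at $\hat x$ to those starting at $x$. Zero paths and minimal relations span $I$, because any other non-zero relation between parallel paths splits into two relations with fewer terms. So by (2), the linear extension of this bijection maps $e_{\hat x}\wh I$ onto $e_xI$. It therefore matches non-zero paths with non-zero paths. It also matches minimal relations with minimal relations, the lifted paths being parallel by (2).

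As $\hat x$ is arbitrary, a replacement of $uvw$ by $uv'w$, with $v,v'$ in one minimal relation, can be both projected and lifted. Thus two paths starting at $\hat x$ are naturally homotopic exactly when their images are. Applying $p$ to each entry now defines a map of $\Delta$-complexes $\B p$. Lifting the entries one after another shows that each simplex with first vertex $x$ has exactly one lift with first vertex $\hat x$.

By (3), the simplices over a given simplex form a free $G$-orbit. So $G$ acts freely on $\wh\B$, and $\B p$ identifies $\wh\B/G$ with $\B$. The complex $\wh\B$ is locally finite, since $\wh Q$ is locally finite and its non-zero paths have bounded length. A compact subset meets finitely many open cells, hence meets only finitely many of its own translates. It follows that each point has a neighbourhood disjoint from all its translates by $g\neq1$. For such an action on a path-connected space, the quotient map is a regular covering with group $G$ \cite[Proposition 1.40]{H02}. \cqfd

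\section{(Co)Homologies}

A {\bf semi-normed basis} $S$ of $A$ is a union of bases of the spaces $e_xAe_y$ which contains the $e_x$ and the classes of the arrows, and in which the product of two elements is a scalar multiple of an element of $S$ (see \cite{BG83, MdlP99}). Let $S^+=S\setminus\{e_x\mid x\in Q_0\}$.

The group ${\rm SC}_0(A)$ is free abelian on $Q_0$. For $n\geq1$, ${\rm SC}_n(A)$ is free abelian on the tuples $(s_1,\ldots,s_n)$ of elements of $S^+$ with non-zero product. Faces are defined as in \ref{def}, a product being replaced by the element of $S$ proportional to it, and the differential $d$ is their alternating sum. This complex defines the {\bf simplicial (co)homology} groups ${\rm SH}_i(A)$ and ${\rm SH}^i(A,M)$, for $M$ an abelian group.

\subsection{Theorem}\label{simplicial}
{\em If $A$ has a semi-normed basis, then ${\rm SC}_\bullet(A)$ is isomorphic to the cellular chain complex of $\B$. Hence ${\rm SH}_i(A)\simeq{\rm H}_i(\B)$ and ${\rm SH}^i(A,M)\simeq{\rm H}^i(\B,M)$ for all $i\geq0$.}

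\pf By induction on length, each non-zero path $w$ is proportional in $A$ to a unique $b(w)\in S$. Since paths span $A$, the map $b$ sends the non-stationary non-zero paths onto $S^+$.

In a minimal relation, the terms with a given value of $b$ add up to an element of $I$, so only one value occurs. Consequently a natural homotopy multiplies the class of a path in $A$ by a non-zero scalar. Conversely, if $w\neq w'$ and $b(w)=b(w')$, then some $w-\lambda w'$ is a minimal relation. So $b$ identifies the edges of $\B$ with $S^+$. Applied entry by entry, it identifies the $n$-simplices with the basis of ${\rm SC}_n(A)$, compatibly with faces. \cqfd

\section{Hochschild cohomology}

Let $E$ be the span of the $e_x$, and let $r={\rm rad}\,A$. By \cite{C89}, ${\rm HH}^\bullet(A)$ is the cohomology of the complex $C^n={\rm Hom}_{E\text{-}E}(r^{\otimes_En},A)$, where $r^{\otimes_E0}=E$, with the usual Hochschild differential $\delta$.

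The algebra $A$ is {\bf schurian} if $\dim e_xAe_y\leq1$ for all $x,y$, and {\bf triangular} if $Q$ has no oriented cycle. It is {\bf semi-commutative} if any path parallel to a zero path is zero. A schurian algebra has a semi-normed basis $S$: pick one non-zero element of each non-zero $e_xAe_y$, including the $e_x$ and the arrows among the choices.

\subsection{Theorem}
{\em If $A$ is schurian, triangular and semi-commutative, then ${\rm SH}^i(A,k)\simeq{\rm HH}^i(A)$ for all $i\geq0$.}

\pf For $n\geq1$, the tensors $s_1\otimes\cdots\otimes s_n$, with composable $s_i\in S^+$, form a basis of $r^{\otimes_En}$. A cochain assigns an arbitrary element of $e_xAe_y$ to each such tensor going from $x$ to $y$. Now
$$e_xAe_y=k\,s_1\cdots s_n.$$
If the product is non-zero, this holds because $A$ is schurian. If it is zero, then some path from $x$ to $y$ is zero, so all of them are.

Hence every cochain is, for a unique $f\in{\rm Hom}_{\mathbb Z}({\rm SC}_n(A),k)$, of the form
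$$\epsilon f\colon\ s_1\otimes\cdots\otimes s_n\ \longmapsto\ f(s_1,\ldots,s_n)\,s_1\cdots s_n,$$
the value being $0$ when the product vanishes. The same holds in degree $0$, with $\epsilon f(e_x)=f(x)e_x$.

Evaluate $\delta\epsilon f$ on a basis tensor $s_1\otimes\cdots\otimes s_{n+1}$. If its product is non-zero, the $i$-th term is $(-1)^if(\partial_i(s_1,\ldots,s_{n+1}))\,s_1\cdots s_{n+1}$, so the value agrees with that of $\epsilon(f\circ d)$. If its product is zero, both values lie in a zero space. Thus $\epsilon$ is an isomorphism of complexes. \cqfd

\end{document}
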